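\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newenvironment{de}{\begin{defn} \rm}{\end{defn}}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sq}[1]{\left( #1 \right)_{n \in \N}}
\newcommand{\set}[2]{\{#1:#2\}}

\begin{document}

\title{Universal sequences and the Sierpi\'nski rank of Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
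\maketitle

\begin{abstract}
  In this paper, we characterise the Polish groups in which every countable
  subset is contained in an $N$-generated subgroup. They are exactly those that
  have a dense finitely generated subgroup and in which any $N+1$ elements are
  contained in an $N$-generated subgroup. The theorem applies to the
  automorphism group of every Fra\"iss\'e limit, where such a characterisation
  was asked for by Hyde, Jonu\v sas, Mitchell and P\'eresse. We also
  characterise the strongly distorted Polish groups and, among the finitely
  normally generated Polish groups, those with a universal sequence.

  For the automorphism group of an $\omega$-categorical structure, the
  condition on $N+1$ elements suffices on its own, and it implies strong
  distortion and Bergman's property. As a corollary, every such group with
  ample generics has a universal sequence.
\end{abstract}

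%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In Problem 111 of the Scottish Book \cite{Mauldin}, Schreier asks for an
uncountable group in which each countable subset lies in a finitely generated
subgroup. Galvin proved that the infinite symmetric groups are examples.

\begin{thm}[Galvin \cite{Galvin}]
  If $\Omega$ is an infinite set, then any countably many elements of
  $\sym(\Omega)$ lie in a $2$-generated subgroup.
\end{thm}

Following Le Roux and Mann \cite{LeRouxMann}, we say that a group has the
\emph{Schreier property} if each of its countable subsets lies in a finitely
generated subgroup. The least $N$ such that $N$ generators always suffice is
the \emph{Sierpi\'nski rank} of the group; see \cite{MitchellPeresse}. In
Galvin's proof, the word representing the $n$th element does not depend on the
elements being represented. This leads to two stronger properties.

\begin{de}
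  Let $G$ be a group, and let $A^+$ be the free semigroup on an alphabet $A$
  with $N$ letters. A finite or infinite sequence $w_1,w_2,\ldots\in A^+$ is an
  \emph{$N$-letter universal sequence} for $G$ if, for every sequence
  $g_1,g_2,\ldots\in G$ of the same length, some homomorphism from $A^+$ to $G$
  maps each $w_n$ to $g_n$. Finite universal sequences will be called
  \emph{universal tuples}, and the term \emph{universal sequence} is reserved
  for infinite sequences over finite alphabets.

  The group $G$ is \emph{strongly distorted} if there are $N\in\N$ and natural
  numbers $\Sq{l_n}$ such that, for every sequence $\Sq{g_n}$ in $G$, there are
  $N$ elements of $G$ with respect to which each $g_n$ has word length at most
  $l_n$.
\end{de}

A group with a universal sequence is strongly distorted, and a strongly
distorted group has the Schreier property. The next theorem sharpens an
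announcement of Kh\'elif \cite{Khelif}.

\begin{thm}[Hyde, Jonu\v sas, Mitchell and P\'eresse \cite{HJMP}]
  \label{thm-hjmp}
  The group $\aut(\Q,\leq)$ has a $2$-letter universal sequence.
\end{thm}

Results of this kind are also known for homeomorphism groups of spheres
\cite{CalegariFreedman}, for diffeomorphism groups \cite{LeRouxMann}, and for
unit groups of rings \cite{Schneider}. The usual method is to construct the
generators explicitly, by placing copies of the given elements on disjoint
supports. In \cite{HJMP} it is asked whether one can characterise the
Fra\"iss\'e limits whose automorphism groups have finite Sierpi\'nski rank, or
have a universal sequence.

The automorphism group of a countable structure is a Polish group, and we show
that in a Polish group these problems reduce to problems about finitely many
elements. Recall that a topological group $G$ is \emph{Roelcke precompact} if,
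for every neighbourhood $V$ of the identity, $G=VFV$ for some finite set $F$.
The automorphism group of an $\omega$-categorical structure, and so of any
Fra\"iss\'e limit in a finite relational language, is Roelcke precompact
\cite{Tsankov}. Our main result is the following.\medskip

\noindent\textbf{Main Theorem.}
{\itshape Let $G$ be a Polish group and let $N\in\N$.
\begin{enumerate}[\rm (i)]
  \item Every countable subset of $G$ lies in an $N$-generated subgroup if and
    only if $G$ has a dense finitely generated subgroup and any $N+1$ elements
    of $G$ lie in an $N$-generated subgroup. The same is true with
    ``$N$-generated subsemigroup'' in both places.
  \item If $G$ is Roelcke precompact, then the dense subgroup can be omitted
    from {\rm (i)}, and $G$ has the Schreier property if and only if it is
    strongly distorted.
  \item Suppose that $G$ is Roelcke precompact and that every neighbourhood of
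    the identity contains an element whose normal closure is $G$. Then $G$ has
    the Schreier property if and only if it has a universal sequence. Moreover,
    $G$ has an $N$-letter universal sequence if and only if it has an
    $N$-letter universal $(N+1)$-tuple.
\end{enumerate}}

The condition on $N+1$ elements says that $G$ has general rank at most $N$ in
the sense of Mal'cev \cite{Malcev}. The discrete group $(\Q,+)$ shows that the
dense subgroup is needed in (i). The hypothesis on normal closures in (iii)
holds if $G$ is simple and not discrete, or if $G$ has a comeagre conjugacy
class. For instance, (iii) shows that Theorem \ref{thm-hjmp} follows from its
restriction to three terms.

The Main Theorem is deduced from three criteria that do not require
precompactness. A \emph{polynomial map} from $G^k$ to $G^n$ is a map each of
whose coordinates is given by a group word in $k$ variables and in finitely
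many fixed elements of $G$, called its \emph{coefficients}. We say that a
Polish group $G$ \emph{raises dimension} if, for some $k\in\N$, there is a
polynomial map $G^k\to G^{k+1}$ with non-meagre image.

\begin{thm}\label{thm-criteria}
  Let $G$ be a Polish group. Then the following hold:
  \begin{enumerate}[\rm (i)]
    \item $G$ has the Schreier property if and only if it raises dimension and
      has a dense finitely generated subgroup;
    \item $G$ is strongly distorted if and only if there is $k\in\N$ such that,
      for every neighbourhood $U$ of the identity, $G^{k+1}$ is covered by the
      images of $U^k\subseteq G^k$ under finitely many polynomial maps;
    \item if $G$ is the normal closure of a finite set, then $G$ has a
      universal sequence if and only if it is strongly distorted and there is
      $r\in\N$ such that every neighbourhood of the identity contains $r$
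      elements whose normal closure is $G$.
  \end{enumerate}
\end{thm}

For Fra\"iss\'e limits, the criterion in (i) is restated in terms of finite
partial automorphisms in Corollary \ref{cor-fraisse}.

We now turn to some consequences. A Polish group $G$ has \emph{ample generics}
if its action on $G^n$ by simultaneous conjugation has a comeagre orbit for
every $n\in\N$. Hodges, Hodkinson, Lascar and Shelah \cite{HHLS} and Kechris
and Rosendal \cite{KechrisRosendal} used this property to establish uncountable
cofinality and Bergman's property for many groups. An orbit of pairs is the
image of a polynomial map $x\mapsto(x^{-1}h_1x,\,x^{-1}h_2x)$ from $G$ to
$G^2$, and so Theorem \ref{thm-criteria} applies.

\begin{cor}\label{cor-generics}
  Let $G$ be a Polish group with a non-meagre conjugacy orbit in $G^2$.
  \begin{enumerate}[\rm (i)]
    \item If $G$ has a dense finitely generated subgroup, then it has the
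      Schreier property. If it also has ample generics, then its Sierpi\'nski
      rank is at most $3$.
    \item If $G$ is Roelcke precompact, then it is strongly distorted. If, in
      addition, the orbit is comeagre, then $G$ has a universal sequence.
  \end{enumerate}
\end{cor}

Part (i) applies to the isometry group of the rational Urysohn space
\cite{Solecki}. Part (ii) gives strong distortion for the automorphism group of
every countable $\omega$-stable $\omega$-categorical structure, since an open
subgroup has ample generics \cite{HHLS,KechrisRosendal}. It gives a universal
sequence for the limit of every free amalgamation class in a finite relational
language \cite{SinioraSolecki}, the random graph among them.

Dimension can also be raised in quite different ways. Let $F_2$ be the free
group on $a$ and $b$, and let $V$ be the compact group $(\Z/2\Z)^{F_2}$. As
observed by Ornstein and Weiss \cite{OrnsteinWeiss}, the map
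$x\mapsto([x,a],[x,b])$ takes $V$ onto $V\times V$. The locally compact group
$V\rtimes F_2$ has the dense finitely generated subgroup $(\Z/2\Z)\wr F_2$, and
therefore has the Schreier property.

The second consequence concerns cofinality. By an \emph{exhaustion} of a group
$G$ we mean a chain $H_1\subseteq H_2\subseteq\cdots$ of subsets with union $G$
such that $H_n^{-1}=H_n$ and $H_nH_n\subseteq H_{n+1}$ for all $n$. The group
has \emph{uncountable strong cofinality} if every exhaustion contains $G$ as a
term. This is equivalent to the conjunction of uncountable cofinality and
Bergman's property \cite{Bergman,DrosteHolland}. The following extends the
corresponding results of \cite{KechrisRosendal} for groups with ample generics.

\begin{cor}\label{cor-cofinality}
  If a Polish group $G$ raises dimension, then every exhaustion of $G$ has a
  term with non-empty interior. If $G$ is also Roelcke precompact, then it has
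  uncountable strong cofinality.
\end{cor}

The characterisations of the Schreier property and of strong distortion hold
for all Polish groups. We have not been able to remove the assumption of finite
normal generation from the characterisation of universal sequences.

\begin{que}
  Let $M$ be an $\omega$-categorical structure such that $\aut(M)$ has an
  $N$-letter universal $(N+1)$-tuple. Must $\aut(M)$ have a universal sequence?
\end{que}

Section \ref{section-preliminaries} contains the facts about Baire category
that we require. In Section \ref{section-reduction} we reduce the Schreier
property to the raising of dimension, which proves Theorem
\ref{thm-criteria}(i) and Corollary \ref{cor-cofinality}. The other two parts
of Theorem \ref{thm-criteria} are proved in Section \ref{section-universal}.
The Main Theorem and its remaining corollaries are proved in Section
\ref{section-main}.

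%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{section-preliminaries}

Throughout, $\N=\{1,2,\ldots\}$ and $G$ is a Polish group. We write maps on the
left, and $g^h$ for $h^{-1}gh$. Powers of sets are always cartesian powers, and
tuples in $G^k$ are multiplied coordinatewise. We fix a complete compatible
metric on each $G^k$. A polynomial map is \emph{over} a subgroup $\Gamma$ if
its coefficients lie in $\Gamma$, and it is a \emph{word map} if it has no
coefficients. If $\cP$ is a set of maps, then $\cP(S)$ denotes the union of the
sets $p(S)$ with $p\in\cP$. If $A\subseteq T\times X$ and $t\in T$, then
$A_t=\set{x\in X}{(t,x)\in A}$.

We use the following standard facts; see \cite[8.26, 8.41, 9.9, 21.6]{Kechris}.
\begin{itemize}
  \item Analytic subsets of Polish spaces, and in particular continuous images
    of Borel sets, have the Baire property. A non-meagre set with the Baire
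    property is comeagre in some non-empty open set.
  \item (Kuratowski--Ulam) If $T$ and $X$ are Polish and $A\subseteq T\times X$
    has the Baire property, then $A$ is meagre if and only if $A_t$ is meagre
    for comeagre many $t$. Likewise, $A$ is comeagre if and only if $A_t$ is
    comeagre for comeagre many $t$.
  \item (Pettis) If $A$ is a non-meagre subset of a Polish group and has the
    Baire property, then $AA^{-1}$ is a neighbourhood of the identity.
\end{itemize}

\begin{lem}\label{lem-finite}
  Suppose that any $N+1$ elements of $G$ lie in an $N$-generated subgroup. Then
  so does every finite subset of $G$, and some word map $G^N\to G^{N+1}$ has
  non-meagre image. The same holds with subsemigroups in place of subgroups.
\end{lem}
\begin{proof}
  In a finite set with more than $N$ elements, we can replace $N+1$ of the
  elements by $N$ elements that generate them. The first assertion follows by
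  induction. The images of the countably many word maps $G^N\to G^{N+1}$ cover
  $G^{N+1}$, and so one of them is non-meagre.
\end{proof}

A map with a large image may attain most of its values only on a meagre set,
and so a composition of two such maps can have a small image. The next lemma
shows that inserting a suitable translation between the two maps prevents this.

\begin{lem}\label{lem-translate}
  Let $T$ and $Y$ be Polish spaces, let $A\subseteq T\times G^k$ be analytic,
  and let $\cP$ be a finite set of continuous maps from $G^k$ to $Y$. Then the
  following hold:
  \begin{enumerate}[\rm (i)]
    \item if $A$ and $\cP(G^k)$ are non-meagre, then there are non-empty open
      sets $T'\subseteq T$ and $D\subseteq G^k$ such that $\cP(dA_t)$ is
      non-meagre for comeagre many $(t,d)\in T'\times D$;
    \item if $A$ is comeagre and $\cP(G^k)=Y$, then $\cP(dA_t)$ is comeagre for
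      comeagre many $(t,d)\in T\times G^k$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The set
  $$E=\set{(t,d,y)\in T\times G^k\times Y}{y\in\cP(dA_t)}$$
  is a finite union of continuous images of $A\times G^k$, and so it is
  analytic. Suppose that $y=p(x_0)$, where $p\in\cP$ and $x_0\in G^k$. Then the
  section $\set{(t,d)}{(t,d,y)\in E}$ contains the image of $A$ under the
  homeomorphism $(t,x)\mapsto(t,x_0x^{-1})$ of $T\times G^k$.

  {\bf (i).} This section is non-meagre for a non-meagre set of $y$. Hence $E$
  is non-meagre, and so it is comeagre in a non-empty open box
  $T'\times D\times Y'$. By the Kuratowski--Ulam Theorem, $\cP(dA_t)$ is
  comeagre in $Y'$ for comeagre many $(t,d)\in T'\times D$.

  {\bf (ii).} The section is comeagre for every $y$. Hence $E$ is comeagre, and
  the conclusion again follows from the Kuratowski--Ulam Theorem.
\end{proof}

\begin{lem}\label{lem-all-n}
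  If $G$ raises dimension, then there is $k\in\N$ such that, for every
  $n\geq k$, some polynomial map $G^k\to G^n$ has non-meagre image.
\end{lem}
\begin{proof}
  Let $\Phi:G^k\to G^{k+1}$ be a polynomial map with non-meagre image. For
  $n=k$ take the identity map. Suppose that the polynomial map
  $\Psi:G^k\to G^n$ has non-meagre image $A$. Let $\Phi':G^n\to G^{n+1}$ apply
  $\Phi$ to the first $k$ coordinates and retain the others. The image of
  $\Phi'$ is non-meagre. By Lemma \ref{lem-translate}(i), with $T$ a single
  point, $\Phi'(dA)$ is non-meagre for some $d\in G^n$. This set is the image
  of the polynomial map $x\mapsto\Phi'(d\,\Psi(x))$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A reduction of the problem}\label{section-reduction}

In this section we pass from a single polynomial map to an infinite system of
equations. The idea is to iterate a map that raises dimension. Some of its
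coordinates are used to solve the next equation, and the rest are fed back into
the map. Each iteration needs a new translation from Lemma
\ref{lem-translate}, and these translations must themselves lie in the finitely
generated group under construction. We therefore run two iterations side by
side, each supplying the translations for the other.

\begin{prop}\label{prop-scheme}
  Suppose that $G$ raises dimension and let $r\in\N$. Then there are $m\in\N$
  and a finite set $F\subseteq G$ such that the following holds for every dense
  subgroup $\Gamma$ containing $F$. One can choose non-empty open sets
  $O_n\subseteq G^r$ and polynomial maps $w_n:G^m\to G^r$ over $\Gamma$, with
  $O_n$ and $w_n$ depending only on previously given
  $g_1\in O_1,\ldots,g_{n-1}\in O_{n-1}$, so that for every sequence
  $g_1\in O_1,\ g_2\in O_2,\ldots$ there is $a\in G^m$ with
  $$w_n(a)=g_n\quad\text{for all }n\in\N.$$
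\end{prop}
\begin{proof}
  By Lemma \ref{lem-all-n}, there are $k\in\N$ and a polynomial map
  $$\Phi:G^k\to Z=G^r\times G^k\times G^k$$
  with non-meagre image. Let $F$ be its set of coefficients and let $m=2k$. We
  denote the three components of a map $\rho$ into $Z$ by $\rho^{(1)}$,
  $\rho^{(2)}$, and $\rho^{(3)}$.

  At the start of each step we have closed sets $S_1,S_2\subseteq G^k$ and
  continuous maps $\rho_1,\rho_2:G^k\to Z$ such that, for $i=1,2$:
  \begin{enumerate}[\rm (a)]
    \item the analytic set $A_i=\rho_i(S_i)$ is non-meagre;
    \item the map $(x_1,x_2)\mapsto\rho_i(x_i)$ agrees on $S_1\times S_2$ with
      a polynomial map over $\Gamma$.
  \end{enumerate}
  At the first step, $S_1=S_2=G^k$ and $\rho_1=\rho_2=\Phi$.

  Consider step $n$. By Lemma \ref{lem-translate}(i), there are non-empty open
  sets $P_i\subseteq G^r$ and $Q_i,D_i\subseteq G^k$ such that
  \begin{equation}\label{eq-good}
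    \Phi\big(d\,(A_i)_{(u,c)}\big)\text{ is non-meagre for comeagre many }
    (u,c,d)\in P_i\times Q_i\times D_i.
  \end{equation}
  Since $\Gamma^k$ is dense in $G^k$, after shrinking $Q_1$ and $Q_2$ we can
  find $\gamma_1,\gamma_2\in\Gamma^k$ with $\gamma_1Q_2\subseteq D_1$ and
  $\gamma_2Q_1\subseteq D_2$. We set $O_n=P_1P_2$ and, using (b), we let $w_n$
  be a polynomial map over $\Gamma$ such that
  $$w_n(x_1,x_2)=\rho_1^{(1)}(x_1)\,\rho_2^{(1)}(x_2)
    \quad\text{on }S_1\times S_2.$$

  Now let $g_n\in O_n$ be arbitrary. The open set
  $W=(P_1\cap g_nP_2^{-1})\times Q_1\times Q_2$ is non-empty. The maps
  $$(u,c_1,c_2)\mapsto(u,\,c_1,\,\gamma_1c_2)\qquad\text{and}\qquad
    (u,c_1,c_2)\mapsto(u^{-1}g_n,\,c_2,\,\gamma_2c_1)$$
  are homeomorphisms from $W$ onto open subsets of $P_1\times Q_1\times D_1$
  and $P_2\times Q_2\times D_2$, respectively. Hence, by \eqref{eq-good}, there
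  are $u_1,u_2\in G^r$ and $c_1,c_2\in G^k$ such that $u_1u_2=g_n$ and both of
  the sets
  \begin{equation}\label{eq-new-images}
    \Phi\big(\gamma_1c_2\,(A_1)_{(u_1,c_1)}\big)\qquad\text{and}\qquad
    \Phi\big(\gamma_2c_1\,(A_2)_{(u_2,c_2)}\big)
  \end{equation}
  are non-meagre. We define closed sets
  $$S_i'=\set{x\in S_i}{\rho_i^{(1)}(x)=u_i,\ \rho_i^{(2)}(x)=c_i}$$
  and continuous maps
  $$\rho_1'(x)=\Phi\big(\gamma_1c_2\,\rho_1^{(3)}(x)\big),\qquad
    \rho_2'(x)=\Phi\big(\gamma_2c_1\,\rho_2^{(3)}(x)\big).$$
  The sets $\rho_1'(S_1')$ and $\rho_2'(S_2')$ are those in
  \eqref{eq-new-images}, and so (a) holds for the new sets and maps. On
  $S_1'\times S_2'$ we have $c_i=\rho_i^{(2)}(x_i)$, and so (b) holds too.
  Moreover, $w_n$ takes the constant value $u_1u_2=g_n$ on $S_1'\times S_2'$.

  Each $S_i'$ is a countable union of closed sets of diameter at most $2^{-n}$,
  and one of these has non-meagre image under $\rho_i'$. We take this set and
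  $\rho_i'$ as $S_i$ and $\rho_i$ for the next step.

  For each $i$, the successive sets $S_i$ are non-empty, closed, and
  decreasing, and their diameters tend to $0$. They therefore have a common
  point $a_i$, and $a=(a_1,a_2)$ satisfies $w_n(a)=g_n$ for all $n\in\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criteria}(i)]
  Suppose that $G$ has the Schreier property. A countable dense subset of $G$
  lies in a finitely generated subgroup, which is then dense. If for every $N$
  there were $N+1$ elements lying in no $N$-generated subgroup, then the union
  of these finite sets would lie in no finitely generated subgroup. Hence Lemma
  \ref{lem-finite} applies for some $N$, and $G$ raises dimension.

  Conversely, apply Proposition \ref{prop-scheme} with $r=1$ and with $\Gamma$
  a dense finitely generated subgroup containing $F$. Let $\Sq{h_n}$ be any
  sequence in $G$. At step $n$, choose $\gamma_n\in\Gamma$ such that
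  $g_n=\gamma_nh_n$ belongs to $O_n$. Then $h_n=\gamma_n^{-1}w_n(a)$ for all
  $n$, and so the sequence lies in the subgroup generated by $\Gamma$ and the
  entries of $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cofinality}]
  Suppose that every term of the exhaustion $\Sq{H_n}$ has empty interior.
  Apply Proposition \ref{prop-scheme} with $r=1$ and $\Gamma=G$. At step $n$,
  the set $w_n(H_n^m)$ is contained in some term of the exhaustion, and so we
  can choose $g_n\in O_n\setminus w_n(H_n^m)$. The resulting tuple $a$ belongs
  to $H_n^m$ for some $n$, which contradicts $w_n(a)=g_n$.

  It follows that some term contains a neighbourhood $V$ of the identity. If
  $G=VFV$ with $F$ finite, then a later term equals $G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Strong distortion and universal sequences}\label{section-universal}

The words $w_n$ in Proposition \ref{prop-scheme} depend on the sequence being
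represented. In this section we first bound their lengths, and then remove the
dependence altogether.

\begin{lem}\label{lem-recover}
  Suppose that $k$ satisfies the condition in Theorem \ref{thm-criteria}(ii),
  and let $Z=G\times G^k\times G^k$. Then the following hold:
  \begin{enumerate}[\rm (i)]
    \item for every non-empty open $O\subseteq G^k$ there is a finite set $\cQ$
      of polynomial maps with $\cQ(O)=Z$;
    \item for every non-meagre analytic $A\subseteq Z$ there is a finite set
      $\cP$ of polynomial maps from $Z$ to $Z$ such that $\cP(A)$ is comeagre.
  \end{enumerate}
\end{lem}
\begin{proof}
  {\bf (i).} The set $O$ contains a translate of some $U^k$, and so finitely
  many polynomial images of $O$ cover $G^{k+1}$. Applying the same maps to the
  first $k$ coordinates another $k$ times, we cover $G^{2k+1}=Z$.

  {\bf (ii).} The projection $B$ of $A$ to the last factor $G^k$ is analytic
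  and non-meagre. Hence there are non-empty open sets $W,O\subseteq G^k$ such
  that $B$ is comeagre in $W^{-1}O$. Let $\cQ$ be given by (i). Every $y\in Z$
  equals $q(x_0)$ for some $q\in\cQ$ and $x_0\in O$. For comeagre many $d\in W$
  we have $d^{-1}x_0\in B$, and therefore $y\in\cQ(dB)$. Thus the analytic set
  $\set{(d,y)\in W\times Z}{y\in\cQ(dB)}$ is comeagre in $W\times Z$, and
  $\cQ(dB)$ is comeagre for some $d$. We take $\cP$ to consist of the maps
  $(u,c,x)\mapsto q(dx)$ with $q\in\cQ$.
\end{proof}

In the previous section, control over the lengths was lost each time that the
sets $S_i$ were cut down to small diameter. We now use three iterations, so
that two of them can continue while the third is cut down and then restored by
Lemma \ref{lem-recover}.

\begin{proof}[Proof of Theorem \ref{thm-criteria}(ii)]
  ($\Rightarrow$) Suppose that $G$ is strongly distorted, with $k$ generators
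  and lengths $\Sq{l_n}$. Let $U$ be a neighbourhood of the identity, and write
  $G^k=\bigcup_{i\in\N}c_iU^k$. Divide $\N$ into consecutive blocks of size
  $k+1$, and let $L_i$ be the largest $l_n$ with $n$ in the $i$th block. Let
  $\cP_i$ be the finite set of maps
  $$x\mapsto\big(v_1(c_ix),\ldots,v_{k+1}(c_ix)\big),$$
  where $v_1,\ldots,v_{k+1}$ are group words of length at most $L_i$. If
  $\cP_i(U^k)\neq G^{k+1}$ for every $i$, then there is a sequence in $G$ whose
  $i$th block lies outside $\cP_i(U^k)$ for every $i$. The $k$ generators for
  this sequence form a tuple in some $c_iU^k$, a contradiction.\medskip

  ($\Leftarrow$) Let $Z=G\times G^k\times G^k$, and fix a finite set $\cE$ of
  polynomial maps with $\cE(G^k)=Z$. Let $F$ be the set of their coefficients.
  Choose an even number $C\geq2$ such that every coordinate of every map in
  $\cE$ has length at most $C/2$ in the variables and the elements of $F$. For
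  $a=(a_1,a_2,a_3)\in(G^k)^3$, let $|h|_a$ denote the word length, possibly
  infinite, of $h\in G$ with respect to $F$ and the entries of $a$. Given a
  sequence $\Sq{g_n}$ in $G$, we will find $a$ such that $|g_n|_a\leq2C^{2n}$
  for all $n$.

  At every step we have three pairs $(S_i,\cR_i)$, where $S_i\subseteq G^k$ is
  closed and non-empty, and $\cR_i$ is a finite set of continuous maps from
  $G^k$ to $Z$. An element $h\in G$ has \emph{cost} at most $L$ if
  $|h|_a\leq L$ for all $a\in S_1\times S_2\times S_3$. The pair $(S_i,\cR_i)$
  has cost at most $L$ if, for all such $a$ and all $\rho\in\cR_i$, every entry
  $h$ of $\rho(a_i)$ satisfies $|h|_a\leq L$. The sets $S_i$ will only
  decrease, and so bounds on cost persist. We call a pair \emph{$j$-ready} if
  $\cR_i(S_i)$ is comeagre and the pair has cost at most $C^j$. Initially every
  pair is $(G^k,\cE)$, which is $1$-ready.\medskip

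  \noindent\textit{Claim. If two of the pairs are $j$-ready and $h\in G$, then
  these two can be replaced by $(j+1)$-ready pairs in such a way that $h$ has
  cost at most $2C^j$.}\medskip

  Suppose that they are the first two pairs, and let $A_i=\cR_i(S_i)$. The map
  $(u,c_1,c_2)\mapsto(u^{-1}h,c_2,c_1)$ is a homeomorphism of $Z$. Hence, by
  Lemma \ref{lem-translate}(ii), there are $u_1,u_2\in G$ and $c_1,c_2\in G^k$
  such that $u_1u_2=h$ and
  $$\cE\big(c_{3-i}\,(A_i)_{(u_i,c_i)}\big)\text{ is comeagre for }i=1,2.$$
  For $i=1,2$, we define
  \begin{align*}
    S_i'&=\set{x\in S_i}{\rho^{(1)}(x)=u_i\text{ and }\rho^{(2)}(x)=c_i
      \text{ for some }\rho\in\cR_i},\\
    \cR_i'&=\set{x\mapsto e\big(c_{3-i}\,\rho^{(3)}(x)\big)}
      {e\in\cE,\ \rho\in\cR_i}.
  \end{align*}
  Since $\cR_i$ is finite, $S_i'$ is closed. The set $\cR_i'(S_i')$ contains
  the comeagre set above. Once $S_1$ and $S_2$ are replaced by $S_1'$ and
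  $S_2'$, the elements $u_1$ and $u_2$ and the entries of $c_1$ and $c_2$ have
  cost at most $C^j$. Hence $h$ has cost at most $2C^j$, and the new pairs have
  cost at most $(C/2)\cdot2C^j=C^{j+1}$. This proves the claim.

  At step $j$, two of the pairs are \emph{active} and the third is
  \emph{resting}. The active pairs are $j$-ready, and we apply the claim to
  them. If $j=2n$, then we take $h=g_n$. If $j$ is odd, then we take $h=1$
  unless another choice is specified below.

  Suppose that $(S_i,\cR_i)$ begins to rest at step $j$. At this moment it is
  $j$-ready. We replace $S_i$ by a closed subset of diameter at most $2^{-j}$
  whose image under $\cR_i$ is non-meagre. By Lemma \ref{lem-recover}(ii),
  there is a finite set $\cP$ of polynomial maps such that $\cP(\cR_i(S_i))$ is
  comeagre. At the following odd steps we let $h$ run through the finitely many
  coefficients of $\cP$, so that all of them acquire finite cost. We then
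  replace $\cR_i$ by $\set{p\circ\rho}{p\in\cP,\ \rho\in\cR_i}$. The resulting
  pair has comeagre image and finite cost, and so it is $j'$-ready for all
  sufficiently large $j'$. At such a step $j'$ it becomes active, and the next
  of the three pairs, in cyclic order, begins to rest.

  Each pair begins to rest infinitely often. Thus the successive sets $S_i$
  have diameters tending to $0$, and they have a common point $a_i$. For
  $a=(a_1,a_2,a_3)$ we obtain $|g_n|_a\leq2C^{2n}$ for all $n$. Neither $C$ nor
  the number $|F|+3k$ of generators depends on the sequence, and so $G$ is
  strongly distorted.
\end{proof}

To obtain a universal sequence, we store the spelling of the words in a few
additional generators. The use of words with coefficients as switches goes back
to the functional completeness of finite simple groups, proved by Maurer and
Rhodes \cite{MaurerRhodes}.

In the next two lemmas we assume that $G$ is strongly distorted, and that every
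neighbourhood of the identity contains $r$ elements whose normal closure is
$G$. We fix one tuple $z=(z_1,\ldots,z_r)$ whose entries have normal closure
$G$, and we write $\mathbf{1}$ for the identity of $G^r$.

\begin{lem}\label{lem-switch}
  There are $p\in\N$ and a word map $q:G^p\times G^r\to G$ such that
  $q(y,\mathbf{1})=1$ for all $y\in G^p$, and $y\mapsto q(y,z)$ is surjective.
\end{lem}
\begin{proof}
  The set
  $$X=\set{z_i^{\,y}\,(z_i^{-1})^{y'}}{1\leq i\leq r,\ y,y'\in G}$$
  contains the identity and is closed under inversion and conjugation. The
  subgroup $K$ that it generates is normal and analytic. The images of
  $z_1,\ldots,z_r$ in $G/K$ are central, and so they generate $G/K$. Thus $K$
  has countable index, and it is open by Pettis's Theorem. It therefore
  contains a set with normal closure $G$, and so $K=G$.

  Word length with respect to $X$ is bounded on $G$. Otherwise we could choose
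  $g_n$ of $X$-length greater than $nl_n$, where $\Sq{l_n}$ witnesses strong
  distortion. The finitely many generators for this sequence would have
  $X$-length at most some $L$, and $g_L$ would have $X$-length at most $Ll_L$,
  a contradiction. If $l\in\N$ is a bound, then
  $$q(y,x)=\prod_{j=1}^{l}\prod_{i=1}^{r}x_i^{\,y_{i,j}}\,(x_i^{-1})^{y'_{i,j}}$$
  has the required properties, where $y$ lists all of the $y_{i,j}$ and
  $y'_{i,j}$.
\end{proof}

\begin{lem}\label{lem-bits}
  There are $m'\in\N$ and word maps $B_n:G^{m'}\to G^r$ with the following
  property. For every $\varepsilon\in\{0,1\}^{\N}$ there is $b\in G^{m'}$ such
  that $B_n(b)=z$ whenever $\varepsilon_n=1$, and $B_n(b)=\mathbf{1}$ whenever
  $\varepsilon_n=0$.
\end{lem}
\begin{proof}
  By using $r$ copies of the word in Lemma \ref{lem-switch}, we obtain a word
  map $Q:G^{pr}\times G^r\to G^r$ and tuples $\eta_0,\eta_1\in G^{pr}$ such
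  that
  $$Q(y,\mathbf{1})=\mathbf{1}\text{ for all }y,\qquad
    Q(\eta_0,z)=\mathbf{1},\qquad Q(\eta_1,z)=z.$$

  We apply Proposition \ref{prop-scheme}, with $\Gamma=G$, along the tree of
  finite binary strings. For a string $s$, let $O_s\subseteq G^r$ and
  $w_s:G^m\to G^r$ be the open set and the polynomial map determined by the
  tuples $g_t$ already chosen for the non-empty initial segments $t$ of $s$. By
  our assumption on $G$, we can choose $g_{s0},g_{s1}\in O_s$ such that the
  entries of $g_{s0}^{-1}g_{s1}$ have normal closure $G$.

  A polynomial map from $G^r$ to $G$ can take any prescribed values $u$ and $v$
  at $g_{s0}$ and $g_{s1}$. Indeed, $u^{-1}v$ is a product of conjugates of the
  entries of $g_{s0}^{-1}g_{s1}$ and their inverses. It suffices to replace
  $g_{s1}$ in this expression by the variable and to multiply on the left by
  $u$. Hence, for $i\in\{0,1\}$, there is a polynomial map
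  $\delta_{s,i}:G^r\to G^{pr}$ with
  $$\delta_{s,i}(g_{si})=\eta_1\qquad\text{and}\qquad
    \delta_{s,i}(g_{s(1-i)})=\eta_0.$$
  We define polynomial maps $E_s:G^m\to G^r$ recursively. For the empty string
  we take the constant map with value $z$, and we set
  $$E_{si}(x)=Q\big(\delta_{s,i}(w_s(x)),\,E_s(x)\big).$$

  Let $\varepsilon\in\{0,1\}^\N$. By Proposition \ref{prop-scheme}, there is
  $a\in G^m$ such that $w_s(a)=g_{si}$ whenever $si$ is an initial segment of
  $\varepsilon$. We show by induction that $E_s(a)=z$ if $s$ is an initial
  segment of $\varepsilon$, and $E_s(a)=\mathbf{1}$ otherwise. If $s$ is not an
  initial segment, then $E_s(a)=\mathbf{1}$, and so $E_{si}(a)=\mathbf{1}$
  whatever the value of $w_s(a)$. If $s$ is an initial segment, then
  $E_{si}(a)$ equals $Q(\eta_1,z)=z$ when $si$ is also an initial segment, and
  $Q(\eta_0,z)=\mathbf{1}$ when it is not.

  Let $B_n$ be the product, in any order, of the maps $E_{s1}$ over all strings
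  $s$ of length $n-1$. Then $B_n(a)$ has the required value. The maps $B_n$ do
  not depend on $\varepsilon$, and they have countably many coefficients in
  total. These coefficients lie in a finitely generated subgroup. Writing them
  as words in its generators, and treating the generators as further variables,
  turns the $B_n$ into word maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criteria}(iii)]
  ($\Leftarrow$) Let $N$ and $\Sq{l_n}$ witness strong distortion, and let $q$
  and $B_n$ be as in Lemmas \ref{lem-switch} and \ref{lem-bits}. Fix an
  injection $\iota:\N^3\to\N$ and set
  $$W_n(y_1,\ldots,y_{2N},b)=\prod_{j=1}^{l_n}\prod_{i=1}^{2N}
    q\big(y_i,\,B_{\iota(n,j,i)}(b)\big).$$
  These are group words in the same $2Np+m'$ variables.

  Let $\Sq{g_n}$ be any sequence in $G$. Let $t_1,\ldots,t_{2N}$ be the
  generators given by strong distortion together with their inverses, and
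  choose $y_i\in G^p$ with $q(y_i,z)=t_i$. The factor of $W_n$ indexed by
  $(j,i)$ equals $t_i$ or $1$ according as $B_{\iota(n,j,i)}(b)$ equals $z$ or
  $\mathbf{1}$. By Lemma \ref{lem-bits}, a single $b$ realises any choice of
  these alternatives for all triples $(n,j,i)$. Since $g_n$ is a product of at
  most $l_n$ of the $t_i$, we can choose $b$ so that
  $W_n(y_1,\ldots,y_{2N},b)=g_n$ for all $n$. Regarding the inverse of each
  variable as a new letter, we obtain a universal sequence.\medskip

  ($\Rightarrow$) Suppose that $G$ has a $k$-letter universal sequence. Then it
  is strongly distorted. Let $z\in G^r$ be a tuple whose entries have normal
  closure $G$, and divide the universal sequence into consecutive blocks of $r$
  words. For each $\varepsilon\in\{0,1\}^\N$, choose $a_\varepsilon\in G^k$ at
  which the $n$th block takes the value $z$ if $\varepsilon_n=1$, and
  $\mathbf{1}$ otherwise.

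  Let $U$ be a neighbourhood of the identity. Since $G^k$ is separable, there
  are distinct $\varepsilon$ and $\varepsilon'$ with
  $a_\varepsilon^{-1}a_{\varepsilon'}\in U^k$. Modulo the normal closure of the
  entries of this tuple, every word takes the same value at $a_\varepsilon$ and
  at $a_{\varepsilon'}$. This normal closure therefore contains the entries of
  $z$, and so it is $G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the Main Theorem}\label{section-main}

It remains to see that, for Roelcke precompact groups, the first two criteria
in Theorem \ref{thm-criteria} coincide.

\begin{lem}\label{lem-roelcke}
  If $G$ is Roelcke precompact and raises dimension, then it is strongly
  distorted.
\end{lem}
\begin{proof}
  Let $k$ be as in Lemma \ref{lem-all-n}, let $n=2k+1$, and let $U$ be an open
  neighbourhood of the identity. There is a polynomial map $\Psi:G^k\to G^{2n}$
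  with non-meagre image. Countably many translates of $U^k$ cover $G^k$, and so
  after composing $\Psi$ with a translation we may assume that $\Psi(U^k)$ is
  non-meagre. By Pettis's Theorem, the image of $U^{2k}$ under the polynomial
  map $(x,x')\mapsto\Psi(x)\Psi(x')^{-1}$ contains $V^{2n}$ for some
  neighbourhood $V$ of the identity.

  Choose a finite set $F$ with $G=VFV$. The images of $V^{2n}$ under the
  finitely many maps
  $$(v_1,v_1',\ldots,v_n,v_n')\mapsto(v_1f_1v_1',\ldots,v_nf_nv_n'),
    \qquad f_1,\ldots,f_n\in F,$$
  cover $G^n$. Hence finitely many polynomial images of $U^{2k}$ cover
  $G^{2k+1}$, and Theorem \ref{thm-criteria}(ii) applies.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
  {\bf (i).} The two conditions are necessary because $G$ is separable.
  Conversely, if they hold, then $G$ raises dimension by Lemma
  \ref{lem-finite}, and so it has the Schreier property by Theorem
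  \ref{thm-criteria}(i). Thus every countable subset lies in a finitely
  generated subgroup, which is also finitely generated as a semigroup. By Lemma
  \ref{lem-finite}, its generators lie in an $N$-generated subgroup or
  subsemigroup, as appropriate.

  {\bf (ii).} Suppose that any $N+1$ elements lie in an $N$-generated subgroup
  or subsemigroup, or that $G$ has the Schreier property. Then $G$ raises
  dimension, by Lemma \ref{lem-finite} or Theorem \ref{thm-criteria}(i). By
  Lemma \ref{lem-roelcke}, $G$ is strongly distorted. A strongly distorted
  Polish group has the Schreier property, and hence a dense finitely generated
  subgroup.

  {\bf (iii).} The first assertion follows from (ii) and Theorem
  \ref{thm-criteria}(iii). For the second, the first $N+1$ terms of an
  $N$-letter universal sequence form a universal tuple. Conversely, an
  $N$-letter universal $(N+1)$-tuple defines a surjection $G^N\to G^{N+1}$ by
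  words without inverses. In particular, $G$ raises dimension, and so it has an
  $m$-letter universal sequence for some $m>N$. Applying the surjection
  repeatedly to the first $N$ coordinates gives an $N$-letter universal
  $m$-tuple. Substituting its words for the $m$ letters yields an $N$-letter
  universal sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-generics}]
  The given orbit is the image of a polynomial map from $G$ to $G^2$, and so
  $G$ raises dimension. The first assertions of (i) and (ii) follow from
  Theorem \ref{thm-criteria}(i) and Lemma \ref{lem-roelcke}.

  Suppose that $G$ has ample generics and let $g\in G^4$. Then $g=hh'$ for some
  $h$ and $h'$ in the comeagre orbit, and $h'=h^t$ for some $t\in G$. The
  triples $(h_1,h_2,h_3)$ and $(h_2,h_3,h_4)$ both lie in the comeagre orbit in
  $G^3$, and so some $s\in G$ conjugates the first to the second. Hence the
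  entries of $g$ lie in $\langle h_1,s,t\rangle$, and part (i) of the Main
  Theorem applies with $N=3$.

  Finally, a comeagre orbit in $G^2$ projects to a comeagre conjugacy class in
  $G$. This class is dense and generates $G$, and so part (iii) of the Main
  Theorem gives the last assertion.
\end{proof}

We finish by stating the characterisation in the language of Fra\"iss\'e
limits. Let $M$ be a Fra\"iss\'e limit, let $G=\aut(M)$, and let
$w:G^k\to G^{k+1}$ be a word map. By a \emph{finite partial automorphism} we
mean the restriction of an automorphism to a finite set. For a tuple $p$ of
finite partial automorphisms, let $[p]$ be the open set of tuples of
automorphisms extending $p$. A \emph{back-and-forth system for $w$} is a
non-empty set $\cS$ of pairs $(p,q)$, where $p$ is a $k$-tuple and $q$ is a
$(k+1)$-tuple of finite partial automorphisms, such that for all $(p,q)\in\cS$:
\begin{itemize}
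  \item $w([p])\cap[q]\neq\emptyset$;
  \item for every $x\in M$ and every tuple $q'$ of finite partial automorphisms
    extending $q$, some $(p'',q'')\in\cS$ extends $(p,q')$ and has $x$ in the
    domain and range of every entry of $p''$.
\end{itemize}

\begin{cor}\label{cor-fraisse}
  Let $M$ be a Fra\"iss\'e limit. Then $\aut(M)$ has finite Sierpi\'nski rank
  if and only if it has a dense finitely generated subgroup and, for some $k$,
  some $(k+1)$-tuple of group words in $k$ letters has a back-and-forth system.
  If $M$ is $\omega$-categorical, then the dense subgroup can be omitted.
\end{cor}
\begin{proof}
  By Lemmas \ref{lem-finite} and \ref{lem-roelcke} and Theorem
  \ref{thm-criteria}(i), it suffices to show that $w$ has a back-and-forth
  system if and only if its image is non-meagre. Here we use that the Schreier
  property implies finite Sierpi\'nski rank: otherwise the union of one
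  countable counterexample for each $N$ would lie in no finitely generated
  subgroup.

  Suppose that the image is non-meagre, and let $\cS$ consist of the pairs
  $(p,q)$ such that $w([p])$ is comeagre in $[q]$. This set is non-empty and
  satisfies the first condition. Given $(p,q)\in\cS$, $x$, and $q'$, write
  $[p]$ as a countable union of sets $[p'']$ in which $p''$ extends $p$ and has
  $x$ in every domain and range. One of the sets $w([p''])$ is non-meagre in
  $[q']$, and so it is comeagre in $[q'']$ for some $q''$ extending $q'$.

  Conversely, let $\cS$ be a back-and-forth system and let $(p_0,q_0)\in\cS$.
  In the Banach--Mazur game on $[q_0]$, the second player can respond with sets
  $[q_n]$ so that the pairs $(p_n,q_n)$ form an increasing sequence in $\cS$
  whose domains and ranges exhaust $M$. The unions are tuples $a\in G^k$ and
  $g\in G^{k+1}$. Since $w$ is continuous and $w([p_n])$ meets $[q_n]$ for all
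  $n$, we have $w(a)=g$. Hence the image of $w$ is comeagre in $[q_0]$, by
  \cite[8.33]{Kechris}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
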